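# Pair correlation and generalised primes in short intervals without the Riemann hypothesis

Claude

*Autonomous unpublished manuscript*

## Abstract

On the generalised Riemann hypothesis (GRH), the pair correlation of the zeros of a function in the Selberg class is known to determine the variance of its von Mangoldt function over short intervals. Here the Goldston–Montgomery equivalence is proved throughout the Selberg class with no assumption on the real parts of the zeros. The quantitative versions are also sharpened. A power saving $c$ in the pair correlation gives a saving $c/(3-c)$ in the variance over intervals of fixed length, where $c/6$ was known on GRH. In the converse direction $c/(3+c)$ is improved to $c/(2+c)$, and a lower order term in the earlier formulae is corrected. Examples show that, for $c<1/2$, the savings obtained for the variances are the best that follow from GRH and the local density of zeros.

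## 1 Introduction

### 1.1 The Selberg class

Let $F$ belong to the Selberg class [6], with degree $d>0$, conductor $\mathfrak q$ and a pole of order $m\ge0$ at $s=1$. Write $-F'/F(s)=\sum\Lambda(n;F)n^{-s}$. The non-trivial zeros $\rho=\beta+i\gamma$, counted with multiplicity, lie in $0\le\beta\le1$, are permuted by $\rho\mapsto1-\bar\rho$, and satisfy
$$\#\{\rho:|\gamma-t|\le1\}\ll\log(|t|+2).\tag{1.1}$$
Put $\Theta=\sup(\beta-\frac12)$, so that GRH is the statement $\Theta=0$. With
$$D(x,h)=\sum_{x<n\le x+h}\Lambda(n;F)-mh,$$
the two variances are
$$Var^{mul}(X,\delta)=\frac1X\int_1^X|D(x,\delta x)|^2dx,\qquad Var^{fix}(X,h)=\frac1X\int_1^X|D(x,h)|^2dx.$$
The pair correlation function is taken in the form
$$\mathcal F(X,T)=\sum_{|\gamma|,|\gamma'|\le T}X^{\rho-\rho'}W(\rho-\rho'),\qquad W(z)=\frac4{4-z^2}.$$
On GRH this is the usual function. Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh [1] used this form, for $\zeta$, to prove Montgomery's theorem [9] unconditionally in the range $X\le T$.

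### 1.2 Zeros and primes in short intervals

Assuming the Riemann hypothesis, Goldston and Montgomery [5] showed that Montgomery's conjecture for $X\ge T$ is equivalent to asymptotic formulae for the two variances. Error terms were introduced by Chan [4] and improved by Languasco, Perelli and Zaccagnini [7], whose exponents are $c/2$ from zeros to primes and $c/(3+c)$ from primes to zeros; see also [16].

Bui, Keating and Smith [2] and Smith [14] extended these results to the Selberg class, on GRH. There the conjecture of Murty and Perelli [11] leads to two regimes, separated by $X=T^d$. For automorphic $F$, Rudnick [12] has evaluated $\mathcal F$ on GRH when $X=o(T)$. The range $X\ge T$ used below remains conjectural.

### 1.3 Outline of results

Let $\gamma_0$ be Euler's constant. The main terms in the two regimes are as follows.

Case (a), expected for $T<X<T^d$:
$$M=\frac T\pi\log X,\qquad V^{mul}=\frac{\delta X}2\Big(\log X-\frac12\Big),\qquad V^{fix}=h(\log X-1).$$

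Case (b), expected for $X>T^d$:
$$M=\frac T\pi\Big(d\log\frac T{2\pi}+\log\mathfrak q-d\Big),$$
$$V^{mul}=\frac{\delta X}2\Big(d\log\frac1\delta+\log\mathfrak q+d(1-\gamma_0-\log2\pi)\Big),\qquad V^{fix}=h\Big(d\log\frac Xh+\log\mathfrak q-d(\gamma_0+\log2\pi)\Big).$$

GRH is not assumed in any of the following theorems. The letter $\epsilon$ denotes an arbitrarily small positive number.

**Theorem 1.** *Let $1\le A_1<A_2$ and $0<c<1$. Suppose, in case (a) or case (b), that*
$$\mathcal F(X,T)=M+O(T^{1-c})\qquad(T\ge2,\ T^{A_1}\le X\le T^{A_2}).\tag{1.2}$$
*Then $\Theta\le1/(2A_2)$. Moreover, uniformly for $1/X\le\delta\le1/2$ and $h=\delta X$,*
$$Var^{mul}(X,\delta)=V^{mul}+O\big(\delta X(\delta^{c/2}\log^{1/2}X+\mathcal E)\big),$$
$$Var^{fix}(X,h)=V^{fix}+O\big(h(\delta^{c/(3-c)}\log X+\mathcal E)\big),$$
*where*
$$\mathcal E=X^\epsilon\Big((\delta X^{2\Theta})^{1/2}+\delta X^{1/A_2}+\frac{X^\omega}{\delta X^{1/A_1}}\Big),\qquad\omega=\min\Big(2\Theta,\,1-\frac1{A_1}\Big).$$
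*If $F$ satisfies the Lindelöf hypothesis, then $\omega$ may be replaced by $0$.*

**Theorem 2.** *Let $0<B_1<B_2\le1$ and $0<c<1$. Suppose, in case (a) or case (b), that $Var^{mul}(X,\delta)=V^{mul}+O(\delta^{1+c}X)$ uniformly for $X^{-B_2}\le\delta\le X^{-B_1}$. Then $\Theta\le B_1/2$, and uniformly for $X^{B_1}\le T\le X^{B_2}$,*
$$\mathcal F(X,T)=M+O\Big(T^{1+\epsilon}\big(T^{-c/(2+c)}+(X^{B_1}/T)^{1/3}+(T/X^{B_2})^2\big)\Big).$$

**Theorem 3.** *Let $1<A\le\infty$. The following statements are equivalent, and each implies $\Theta\le1/(2A)$.*

1. *$\mathcal F(X,T)\sim\frac T\pi\min(\log X,d\log T)$ uniformly for $T^{A_1}\le X\le T^{A_2}$, whenever $1<A_1<A_2<A$.*
2. *$Var^{mul}(X,\delta)\sim\frac12\delta X\min(\log X,d\log\frac1\delta)$ uniformly for $X^{-B_2}\le\delta\le X^{-B_1}$, whenever $1/A<B_1<B_2<1$.*
3. *$Var^{fix}(X,h)\sim h\min(\log X,d\log\frac Xh)$ uniformly for $X^{1-B_2}\le h\le X^{1-B_1}$, whenever $1/A<B_1<B_2<1$.*

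Call a multiset of points in $0<\beta<1$ *admissible* if it is invariant under $\rho\mapsto1-\bar\rho$ and satisfies (1.1). Define $\mathcal F$ and the variances for such a set by taking $D(x,h)=-\sum_\rho((x+h)^\rho-x^\rho)/\rho$. Theorem 1 holds for admissible sets, with $\omega=2\Theta$ and the same proof.

**Theorem 4.** *Fix $d,\mathfrak q>0$ and consider case (b).*

(i) *Let $0<c<1/2$, $0<B\le1/2$ and $\epsilon>0$, and put $\delta=X^{-B}$, $h=\delta X$. There is an admissible set on the critical line which satisfies (1.2) for $A_1=1$ and every $A_2$, and for which $|Var^{mul}-V^{mul}|\ge\delta^{1+c/2+\epsilon}X$ for arbitrarily large $X$. There is another for which $|Var^{fix}-V^{fix}|\ge h\,\delta^{c/(3-c)+\epsilon}$ for arbitrarily large $X$.*

(ii) *Let $1<A_1<A_2<2A_1$. There are an admissible set satisfying (1.2) for some $c>0$, and a number $B\in(1/A_2,1/A_1)$, such that $Var^{mul}(X,X^{-B})/V^{mul}$ is unbounded.*

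### 1.4 Remarks

For $F=\zeta$, Theorem 3 is the Goldston–Montgomery equivalence with the Riemann hypothesis removed. For $d>1$ it includes the transition between the regimes.

In Theorem 1 one has $\omega=0$ when $A_1=1$, and also on GRH or the Lindelöf hypothesis. There is then a power saving throughout $X^{-1/A_1+\epsilon}\le\delta\le X^{-1/A_2-\epsilon}$. In the remaining cases the range is shorter, and Theorem 4(ii) shows that some loss occurs for general admissible sets.

On GRH, Theorem 1 improves Theorems 1–4 of [14], which are Theorems A and C of [2]. For $Var^{mul}$ the terms $(\delta X^{1/A_2})^{1/2}$ and $(\delta X^{1/A_1})^{-2A_1/(4A_1+1)}$ found there become $\delta X^{1/A_2}$ and $(\delta X^{1/A_1})^{-1}$. The exponent $c/2$ is unchanged; the factor $\log^{1/2}X$ is not displayed there. For $Var^{fix}$ those theorems together give the exponent $c/6$. Theorem 2 improves the exponents $c/(3+c)$ and $1/4$ in Theorem B of [2].

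In case (a), [2] and [14] give the main terms $\frac16\delta X(3\log X-4\log2)$ and $\frac16h(6\log X-3-8\log2)$. These constants need correcting. They arise from treating $\log x$ as constant on $[X,2X]$ when the weight $e^{-2|y|}$ is removed.

Several ideas below are taken from earlier work. The comparison in Lemma A and the inversion in Lemma C adapt arguments of [5]. The positivity of $\mathcal F$ without GRH is from [1]. That a mean square bound for primes forces a zero-free half-plane was noted by Zaccagnini; see [16]. The averaging in Section 4.2 is that of Saffari and Vaughan [13]. Vertical progressions of zeros, used in Theorem 4(ii), occur as an obstruction to zero detection in the work of Maynard and Pratt [8].

## 2 Sums over zeros

Write $\nu=\rho-\frac12$, $\xi=\gamma-\gamma'$ and $X=e^y\ge e$. In error terms $L$ stands for $\log X$. Put
$$\|f\|_y^2=\int_{\mathbb R}|f(u)|^2e^{-2|u-y|}du,\qquad S(u,T)=\sum_{|\gamma|\le T}e^{\nu u}.$$
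Since $W(\nu+\bar\nu')\ll(1+|\xi|)^{-2}$, it follows from (1.1) that
$$\Big\|\sum_\rho c_\rho e^{\nu u}\Big\|_y^2=\sum_{\rho,\rho'}c_\rho\overline{c_{\rho'}}X^{\nu+\bar\nu'}W(\nu+\bar\nu')\ll\sum_\rho|c_\rho|^2X^{2\Re\nu}\log(|\gamma|+2).\tag{2.1}$$
By the symmetry of the zeros, $\mathcal F(X,T)=\|S(\cdot,T)\|_y^2$. Also
$$\sum_{|\gamma'|\le T<|\gamma|}(1+|\xi|)^{-2}\ll\log^3(T+2).\tag{2.2}$$
This bounds the inner product of $S(\cdot,T)$ with $S(\cdot,T')-S(\cdot,T)$. Hence
$$\mathcal F(X,T)\le\mathcal F(X,T')+O(X^{2\Theta}\log^3(T+2))\qquad(T\le T').\tag{2.3}$$
Below, $d\mathcal F(X,t)$ is the measure on $[0,\infty)$ which places each term of the double sum at $t=\max(|\gamma|,|\gamma'|)$.

Define
$$a_\kappa(s)=\frac{e^{\kappa s}-1}s,\qquad P_\kappa(t)=|a_\kappa(it)|^2=\frac{2-2\cos\kappa t}{t^2},\qquad\Delta(u,\kappa)=\sum_\rho a_\kappa(\rho)e^{\nu u}.$$
The last series converges in mean square, by (2.1). Let $x=e^u\ge e$ and $\kappa=\log(1+h/x)\le1$. The explicit formula gives $D(x,h)=-x^{1/2}\Delta(u,\kappa)+O(\kappa)$ almost everywhere, the error coming from the trivial zeros. Therefore
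$$x^{-1}|D(x,h)|^2=(1+O(\kappa))|\Delta(u,\kappa)|^2+O(\kappa/x),\tag{2.4}$$
and likewise with the two squares interchanged. The explicit formula and (2.1) also give
$$\int_1^{x}|D(0,v)|^2dv\ll x^{2+2\Theta}.\tag{2.5}$$

### Lemma A

*Let $\kappa=\kappa(u)\le1$ satisfy $\kappa\asymp\delta$ and $\kappa',\kappa''\ll\delta$. Put $Q(t)=1+\delta|t|$ and $\mu(t)=\delta/Q(t)$. For $0\le\Re s\le1$, $i\le1$ and $j\le2$,*
$$\partial_s^i\partial_u^ja_\kappa(s)\ll\delta^i\mu(\Im s)Q(\Im s)^j.\tag{2.6}$$
*For $|\gamma'|\le|\gamma|$ and $j\le2$,*
$$\partial_u^j\big(a_\kappa(\rho)\overline{a_\kappa(\rho')}-P_\kappa(\gamma)\big)\ll\delta(1+|\xi|)\mu(\gamma)\mu(\gamma')Q(\gamma)^j.\tag{2.7}$$
*Finally,*
$$\sum_{\rho':\,|\gamma'|\le|\gamma|}\frac{\mu(\gamma')}{1+|\xi|}\ll\mu(\gamma)\log^2(|\gamma|+2).\tag{2.8}$$

*Proof.* The bound (2.6) follows from $a_\kappa(s)=\int_0^\kappa e^{sv}dv$ and $\partial_ua_\kappa(s)=\kappa'e^{\kappa s}$.

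For (2.7), replace first $\rho$ and then $\rho'$ by $i\gamma$. If $\delta|\xi|\le1$, then $\mu$ is essentially constant between $\gamma'$ and $\gamma$, and (2.6) applies with $i=1$. If $\delta|\xi|>1$, apply (2.6) with $i=0$ to each term separately.

For (2.8), use (1.1) in each of the ranges $|\gamma'|\le|\gamma|/2$ and $|\gamma'|>|\gamma|/2$. ∎

### Lemma B

*Let $c_\rho$ be bounded and depend only on the point $\rho$, and let $\theta\ge0$. Suppose that for every $f\in C_c^\infty(\mathbb R)$, with $\tilde f(z)=\int f(u)e^{zu}du$,*
$$\sum_\rho c_\rho\tilde f(\nu)e^{\nu y}\ll e^{(\theta+\epsilon)y}\qquad(y\ge0).$$
*Then $c_\rho=0$ whenever $\Re\nu>\theta$. In particular, if $\mathcal F(T^A,T)\ll T^{1+\epsilon}$, then $\Theta\le1/(2A)$.*

*Proof.* The Laplace transform of the sum is $\sum c_\rho\tilde f(\nu)/(z-\nu)$, which must therefore be holomorphic for $\Re z>\theta$. One may choose $f$ with $\tilde f$ non-zero at any given point, and the first claim follows.

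For the second, take $c_\rho=1$ and $T=e^{y/A}$. By the rapid decay of $\tilde f$, the sum is $\int f(u-y)S(u,T)du+O(1)$. This is $\ll\mathcal F(e^y,T)^{1/2}+1$. ∎

### Lemma C

*Put*
$$V(x,\kappa)=\int_1^x|D(v,(e^\kappa-1)v)|^2dv,\qquad I(\kappa)=\int P_\kappa(t)\,d\mathcal F(X,t).$$

(i) *For $\kappa\ge1$ one has $I(\kappa)\ll\kappa^2X^{2\Theta}$. For $0<\kappa\le1$,*
$$I(\kappa)=(1+O(\kappa))\,4X^2\int_X^\infty\frac{V(x,\kappa)}{x^5}dx+O\Big(\Big(\kappa^2X^{2\Theta}+\frac\kappa X\Big)\log^3\frac2\kappa\Big).$$

(ii) *For $T,N\ge1$ there are a smooth function $\Phi$, decreasing from $1$ on $[0,T]$ to $0$ on $[T+T/N,\infty)$, and a function $K$, such that*
$$\Phi(t)=\int_0^\infty K(\kappa)P_\kappa(t)d\kappa,\qquad K(\kappa)\ll_j\frac{T^3}{1+\kappa T}\Big(1+\frac{\kappa T}N\Big)^{-j}\quad(j\ge0).$$
*Up to $O(X^{2\Theta}\log^3(T+2))$, the integral $\int\Phi\,d\mathcal F=\int KI\,d\kappa$ is at least $\mathcal F(X,T)$ and at most $\mathcal F(X,T+T/N)$.*

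*Proof.* (i) For $\kappa\ge1$ use $P_\kappa(t)\ll\kappa^2/(1+t^2)$. For $\kappa\le1$, (2.1), (2.7) and (2.8) give
$$\|\Delta(\cdot,\kappa)\|_y^2-I(\kappa)\ll\kappa X^{2\Theta}\sum_\rho\mu(\gamma)^2\log^2(|\gamma|+2)\ll\kappa^2X^{2\Theta}\log^3(2/\kappa).$$
The range $u\le1$ contributes $\ll X^{-2}\|\Delta\|_1^2\ll\kappa X^{-2}\log^2(2/\kappa)$ to $\|\Delta\|_y^2$. For $u\ge1$ use (2.4), the bound $V(e,\kappa)\ll\kappa$ and the identity
$$\int_1^\infty x^{-2}\min(x/X,X/x)^2\,dV(x,\kappa)=4X^2\int_X^\infty V(x,\kappa)x^{-5}dx.$$

(ii) Choose $\Phi$ with $\Phi^{(j)}\ll(N/T)^j$, and put $K(\kappa)=-\frac1\pi\int_0^\infty t^2\Phi(t)\cos\kappa t\,dt$. Since $t^2\Phi(t)$ vanishes at $0$, Fourier inversion gives the representation. The bound for $K$ follows by integration by parts, because $\|(t^2\Phi)^{(j)}\|_{L^1}\ll T^2(N/T)^{j-1}$ for $j\ge1$.

Finally $\int\Phi\,d\mathcal F=\int(-\Phi')\mathcal F\,dt$ is an average of $\mathcal F(X,t)$ over $T\le t\le T+T/N$, so (2.3) applies. ∎

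The next lemma controls the zeros lying above the range of the hypothesis.

### Lemma D

*Suppose that $\mathcal F(X,T)\ll T^{1+\epsilon}$ for $T^{A_1}\le X\le T^{A_2}$. Then, with $\omega$ as in Theorem 1,*
$$\mathcal F(X,T)\ll T^{1+\epsilon}X^\omega\qquad(T\ge X^{1/A_1}).$$
*On the Lindelöf hypothesis this holds with $\omega=0$.*

*Proof.* The bound with $2\Theta$ in place of $\omega$ is (2.1).

Next, $\sum_{n\le x}|\Lambda(n;F)|^2\ll x^{1+\epsilon}$. Indeed, the Ramanujan axiom gives $\Lambda(p^j;F)\ll_jp^\epsilon$ for each fixed $j$. The Euler product axiom gives $\Lambda(n;F)\ll n^\theta$ for some $\theta<\frac12$, so the powers with $j>J$ contribute $\ll x^{2\theta+1/J+\epsilon}$, which is acceptable for large $J$.

Cauchy's inequality now gives $V(x,\kappa)\ll(\kappa+\kappa^2x)x^{2+\epsilon}$ for $\kappa\le1$. By Lemma C with $N=1$,
$$\mathcal F(X,T)\ll(T+X)(TX)^\epsilon.$$
This proves the bound with $1-1/A_1$ in place of $\omega$.

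Now assume the Lindelöf hypothesis and fix a small $\eta>0$. Two classical results are used.

- For fixed $C$, and uniformly for $|t|\le T+1$, there are $o(\log T)$ zeros with $\Re\nu>\eta$ and $|\gamma-t|\le C$. This is Backlund's theorem [15, Theorem 13.5]. Its proof, by Jensen's formula on the circle $|s-2-it|=3/2$, applies unchanged to $F$.
- Turán's second main theorem [10, Chapter 5] states that if $\max|z_i|=1$, then for every integer $j_0\ge0$,
$$\max_{j_0<j\le j_0+n}|z_1^j+\dots+z_n^j|\ge\Big(\frac n{8e(j_0+n)}\Big)^n.$$

For real $t$ put $z_\rho=\exp(\nu-it+\eta(\nu-it)^2)$ and $G_j(t)=\sum_{|\gamma|\le T}z_\rho^j$. Then
$$G_j(t)=(4\pi\eta j)^{-1/2}\int S(u,T)e^{-itu}e^{-(u-j)^2/(4\eta j)}du.$$
Let $j$ be an integer in $[A_1\log T,A_2\log T]$. Plancherel's formula and the inequality $v^2/(2\eta j)\ge2|v|-2\eta j$ give
$$\int|G_j(t)|^2dt\ll e^{2\eta j}\mathcal F(e^j,T)\ll T^{1+O(\eta)}.$$

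The zeros with $\Re\nu\le\eta$ or $|\gamma-t|\ge\eta^{-1/2}$ contribute $O(T^{O(\eta)})$ to $G_j(t)$. The remaining zeros number $n=o(\log T)$.

Suppose that $\rho$ has $\Re\nu>\eta$, $|\gamma|\le T$ and $|\gamma-t|\le1$. Then $|z_\rho|\ge e^{\Re\nu-\eta}$. Turán's theorem with $j_0=\lceil A_1\log T\rceil$ loses only a factor $T^{o(1)}$, so
$$T^{2A_1\Re\nu}\ll T^{O(\eta)}\Big(1+\sum_j|G_j(t)|^2\Big).$$
Integrating over $|t-\gamma|\le1$ and summing over $\rho$ gives $\sum_{|\gamma|\le T}T^{2A_1\Re\nu}\ll T^{1+O(\eta)}$. The lemma now follows from (2.1). ∎

## 3 $Var^{mul}(X,\delta)$ and $Var^{fix}(X,h)$

It is convenient to allow a general main term. Let $k(u,t)\ll1+|u|+|\log t|$ be real and measurable on $\mathbb R\times(0,\infty)$. Put
$$M_k(X,T)=\frac1\pi\int_{\mathbb R}\int_0^Tk(u,t)e^{-2|u-y|}dt\,du,$$
$$v_k(x,h)=\frac x\pi\int_0^\infty P_\kappa(t)k(\log x,t)dt,\qquad\kappa=\log\Big(1+\frac hx\Big).$$
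Cases (a) and (b) correspond to $k=u$ and $k=\log\big(\mathfrak q(t/2\pi)^d\big)$, for which $M_k=M$.

Two kinds of error term are treated together. Either $0<c<1$ and $E=1$, or $c=0$ and $E=\eta\log X$. In the second case $0<\eta\le1$, $X$ is large in terms of $\eta$, and implied constants do not depend on $\eta$.

### Lemma E

*Suppose that $\mathcal F=M_k+O(ET^{1-c})$ for $T^{A_1}\le X\le T^{A_2}$, where $1\le A_1<A_2$. Let $X$ be large, $0<\delta\le\frac12$ and $R\ge1$. Let $\ell(x)$ be either $\delta x$ or $\delta X$. Then*
$$\frac1{\delta X^2}\int_{X/2}^X\big(|D(x,\ell)|^2-v_k(x,\ell)\big)dx\ll\frac LR+E\delta^cR^a+X^\epsilon\Big(\delta RX^{2\Theta}+\delta X^{1/A_2}+\frac{X^\omega}{\delta X^{1/A_1}}\Big).\tag{3.1}$$
*Here $a=1$ if $\ell=\delta x$ and $c>0$, and $a=2-c$ otherwise.*

*Proof.* Lemma B gives $2\Theta\le1/A_2$. Put
$$T_0=(eX)^{1/A_2},\qquad T_2=(X/e)^{1/A_1},\qquad T_1=\min(R/\delta,T_2).$$
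By the hypothesis, (2.3) and Lemma D,
$$\mathcal F(X,t)\ll tL+X^{1/A_2}L^3\quad(t\le T_2),\qquad\mathcal F(X,t)\ll t^{1+\epsilon}X^\omega\quad(t\ge T_2).\tag{3.2}$$
On $[y-1,y+1]$ the function $\kappa(u)=\log(1+e^{-u}\ell(e^u))$ satisfies the conditions of Lemma A, and $1+\kappa'\asymp1$.

Let $\phi\ge0$ be a smooth majorant or minorant of $e^{2(u-y)}1_{[y-\log2,\,y]}$, supported in $[y-1,y+1]$. Choose it to differ from that function on a set of measure $O(1/R)$, with $\phi\ll1$, $\|\phi'\|_{L^1}\ll1$ and $\|\phi''\|_{L^1}\ll R$.

One has $\int_0^\infty P_\kappa|k|dt\ll\delta L+1/X$. So by (2.4) it suffices to prove
$$\int\phi\,|\Delta(u,\kappa(u))|^2du=\frac1\pi\int\phi\int_0^\infty P_\kappa k\,dt\,du+O(\delta\mathcal R),\tag{3.3}$$
where $\mathcal R$ is the right side of (3.1).

If $b^{(j)}(u)\ll BQ^j$ for $j\le2$, with $Q\ge1$, then
$$\|\phi b\|_{L^1}+\|(\phi b)''\|_{L^1}\ll B(R+Q^2),\qquad\int\phi\,b\,e^{(\nu+\bar\nu')u}du\ll X^{2\Theta}\frac{B(R+Q^2)}{(1+|\xi|)^2}.\tag{3.4}$$
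Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_1$ contains the zeros with $|\gamma|\le T_1$.

*The high zeros.* Put $H(u)=\sum_{|\gamma|>T_1}e^{\nu u}/\rho$. Then $\Delta_2=e^{\kappa/2}H(u+\kappa(u))-H(u)$, so $\int\phi|\Delta_2|^2\ll\|H\|_y^2$. For $T_1<|\gamma'|\le|\gamma|$,
$$\frac1{\rho\bar\rho'}-\frac1{\gamma^2}\ll\frac{1+|\xi|}{\gamma^2|\gamma'|}.$$
Together with (2.1) and (2.2) this gives
$$\|H\|_y^2=\int_{t>T_1}t^{-2}d\mathcal F(X,t)+O(X^{2\Theta}T_1^{-2}L^3).$$
Partial summation and (3.2) then give
$$\|H\|_y^2\ll\frac L{T_1}+\frac{X^{1/A_2}L^3}{T_1^2}+X^{\omega-1/A_1+\epsilon}\ll\delta\mathcal R.$$

*The cross term.* The zeros with $|\gamma|>X^4$ contribute $O(L/X)$ to $\int\phi\,\Delta_2\overline{\Delta_1}$, by Cauchy's inequality and (2.1). For the others use (2.6), (3.4) and $\mu(\gamma)\mu(\gamma')Q(\gamma)^2\le\delta^2(1+\delta|\xi|)$. Their contribution is
$$\ll\delta^2X^{2\Theta}\sum_{|\gamma'|\le T_1<|\gamma|\le X^4}\frac{R+\delta|\xi|}{(1+|\xi|)^2}\ll\delta^2X^{2\Theta}(R+\delta T_1)L^3\ll\delta\mathcal R.$$

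*The low zeros.* Expand $\int\phi|\Delta_1|^2$, and replace $a_\kappa(\rho)\overline{a_\kappa(\rho')}$ by $P_\kappa(\max(|\gamma|,|\gamma'|))$. By (2.7), (3.4) and (2.8), the error is
$$\ll\delta X^{2\Theta}L^2\sum_{|\gamma|\le T_1}\mu(\gamma)^2(R+Q(\gamma)^2)\ll\delta^2RX^{2\Theta}L^3.$$
After partial summation the new sum is $\mathcal L(|S|^2)$, where
$$\mathcal L(g)=\int\phi(u)P_\kappa(T_1)g(u,T_1)du-\int_0^{T_1}\!\!\int\phi(u)\,\partial_tP_\kappa(t)\,g(u,t)\,du\,dt.$$
Put $s(u,t)=\frac1\pi\int_0^tk(u,t')dt'$. Then $\mathcal L(s)$ is the main term of (3.3), up to $O(L/T_1)$. It remains to bound $\mathcal L(g)$ for $g=|S|^2-s$.

For $t\le T_0$, (3.2) gives $\int\phi|g|du\ll X^{1/A_2}L^3$. Since $P_\kappa\ll\delta^2$ and $\partial_tP_\kappa\ll\delta\mu(t)^2$, these $t$ contribute $O(\delta^2X^{1/A_2}L^3)$.

For $T_0\le t\le T_2$, use the fact that $(1-\frac14\partial_u^2)e^{-2|u|}$ is the Dirac mass. For smooth $f$ supported in $[y-1,y+1]$ it gives
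$$\int f(u)g(u,t)du=\int\big(f-\tfrac14f''\big)(z)\,(\mathcal F-M_k)(e^z,t)\,dz\ll(\|f\|_{L^1}+\|f''\|_{L^1})Et^{1-c}.$$
Apply this with $f=\phi\,\partial_tP_\kappa$, using (2.6) and (3.4), and put $v=\delta t\le R$. The contribution is
$$\ll E\delta^{1+c}\int_0^R\frac{R+(1+v)^2}{(1+v)^2}\,v^{1-c}dv\ll E\delta^{1+c}R^{2-c}.$$
If $\kappa$ is constant, the term $(1+v)^2$ in the numerator is absent, and for $c>0$ the bound becomes $E\delta^{1+c}R$. In the same way the boundary term at $T_1$ is $O(E\delta^{1+c}R)$ when $T_1\ge T_0$. This proves (3.3). ∎

### Proof of Theorem 1

The bound for $\Theta$ is Lemma B. In (3.1) take
$$R=\max\big(1,\min(R_0,(\delta X^{2\Theta})^{-1/2})\big),$$
with $R_0=(L\delta^{-c})^{1/2}$ for $\ell=\delta x$, and $R_0=\delta^{-c/(3-c)}$ for $\ell=\delta X$. The right side of (3.1) is then $\ll(L\delta^c)^{1/2}+\mathcal E$ in the first case, and $\ll L\delta^{c/(3-c)}+\mathcal E$ in the second.

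Now replace $X$ by $X_j=2^{-j}X$, keeping $\delta$ fixed in the first case and $h$ fixed in the second. After multiplication by $\delta X_j^2$ or $hX_j$, every error term contains a positive power of $X_j$. The sum over $j$ is therefore dominated by $j=0$.

In the first case bounded $x$ contribute $O(\delta L^2)$. In the second, $x\ll h$ contribute $O(h^{2+2\Theta}+h^2L)$, by (2.5). Both are acceptable. Thus, for every $k$,

(3.5) *the estimates of Theorem 1 hold with the main terms $X^{-1}\int_1^Xv_k(x,\delta x)dx$ and $X^{-1}\int_1^Xv_k(x,h)dx$, provided that (1.2) holds with $M_k$ in place of $M$.*

Finally,
$$\int_0^\infty P_\kappa(t)dt=\pi\kappa,\qquad\int_0^\infty P_\kappa(t)\log t\,dt=\pi\kappa\Big(\log\frac1\kappa+1-\gamma_0\Big).$$
So in case (a) one has $v_k=x\kappa\log x$, and in case (b)
$$v_k=x\kappa\Big(d\log\frac1\kappa+\log\mathfrak q+d(1-\gamma_0-\log2\pi)\Big).$$
Inserting $\kappa=\ell/x+O(\ell^2/x^2)$ and integrating gives $V^{mul}$ and $V^{fix}$, with an error $O(\delta^2XL^2)$. ∎

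## 4 From the variance to the zeros

### 4.1 Proof of Theorem 2

Put $V_k(x,\kappa)=\int_1^xv_k(v,(e^\kappa-1)v)dv$. With $c$ and $E$ as in Section 3, suppose that
$$V(x,\kappa)=V_k(x,\kappa)+O(E\kappa^{1+c}x^2)\qquad(x^{-B_2}\le e^\kappa-1\le x^{-B_1}).\tag{4.1}$$
The hypothesis of Theorem 2 is of this form. In this range $V\ll\kappa x^2\log x$.

If $\kappa$ lies below the range, write the interval as a difference of two intervals whose logarithmic lengths are $\asymp x^{-B_2}$. This gives $V\ll x^{2-B_2}\log x$. If $\kappa\le1$ lies above the range, divide the interval into $O(\kappa x^{B_1})$ parts of equal logarithmic length. Minkowski's inequality gives $V\ll\kappa^2x^{2+B_1}\log x$.

In particular, (2.4) shows that $\int_{y-1}^{y+1}|\Delta(u,1)|^2du\ll e^{(B_1+\epsilon)y}$. Since $a_1(\rho)\ne0$ for $\beta>0$, Lemma B gives $\Theta\le B_1/2$.

For all $x\ge X$ and $\kappa\le1$ it now follows that
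$$V-V_k\ll x^2\Big(E\kappa^{1+c}+\big(\kappa^2x^{B_1}+x^{-B_2}1_{\kappa\le X^{-B_2}}\big)\log x\Big).$$
Also
$$4X^2\int_X^\infty V_k(x,\kappa)x^{-5}dx=\int P_\kappa(t)\,dM_k(X,t)+O\big(\kappa X^{-2}\log(2/\kappa)\big).$$
Hence Lemma C(i) gives, for every $\kappa>0$,
$$\int P_\kappa\,d(\mathcal F-M_k)\ll E\kappa^{1+c}+X^\epsilon\big(\kappa^2X^{B_1}+X^{-B_2}1_{\kappa\le X^{-B_2}}\big).$$

Integrate this against the kernel $K$ of Lemma C(ii). Use $T$ for the upper bound, and $T/(1+1/N)$ for the lower bound. Over the transition interval $M_k$ varies by $O(TL/N)$. So for $X^{B_1}\le T\le X^{B_2}$,
$$\mathcal F(X,T)-M_k(X,T)\ll\frac{TL}N+ET^{1-c}N^{1+c}+X^\epsilon\big(N^2X^{B_1}+T^3X^{-2B_2}\big).\tag{4.2}$$
Take $N=\min\big(T^{c/(2+c)},(T/X^{B_1})^{1/3}\big)$. ∎

### 4.2 Proof of Theorem 3

Take $k=\min(u,d\log t)$. This is Lipschitz in $u$ and in $\log t$, so
$$M_k=\frac T\pi\min(\log X,d\log T)+O(T),\qquad v_k=x\kappa\Big(\min\Big(\log x,d\log\frac1\kappa\Big)+O(1)\Big).$$

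*Statement 1 implies statements 2 and 3.* Given $B_1$ and $B_2$, choose $1<A_1<A_2<A$ with $1/A_2<B_1$ and $2/A_1-1>B_2$. Apply Lemma E with $c=0$ and $R=\eta^{-1/3}$, and sum over dyadic intervals as before. Since $\omega\le1-1/A_1$, the relative error is $O(\eta^{1/3})+o(1)$, and $\eta$ is arbitrary. Lemma B gives $\Theta\le1/(2A)$.

*Statement 2 implies statement 1.* Given $A_1$ and $A_2$, choose $1/A<B_1<1/A_2$ and $1/A_1<B_2<1$. Apply (4.2) with $c=0$ and $N=\eta^{-1/2}$.

*Statement 3 implies statement 2.* Fix a small $\eta>0$, and let $X$ be large in terms of $\eta$. If $0\le\ell\le h'$, then
$$D(x,\ell)=D(x,g)-D(x+\ell,g-\ell).$$
Averaging over $g\in[2h',3h']$ gives
$$|D(x,\ell)|^2\ll\frac1{h'}\int_{h'}^{3h'}\big(|D(x,g)|^2+|D(x+\ell,g)|^2\big)dg.\tag{4.3}$$
With $\ell=\delta x$ and $h'=\eta\delta X$, this and statement 3 show that the range $x\le\eta X$ contributes $O(\eta^2\delta X^2L)$ to $X\,Var^{mul}$.

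Cover the rest of the range by intervals $J=[X',(1+\eta)X']$, and put $h=\delta X'$. For $x\in J$,
$$D(x,\delta x)-D(x,h)=D(x+h,\delta x-h),\qquad0\le\delta x-h\le\eta h.$$
By (4.3) with $h'=\eta h$, and statement 3, the integral over $J$ of the square of this difference is $O(\eta^2hX'L)$. Statement 3 also gives
$$\int_J|D(x,h)|^2dx\sim\eta hX'\min\Big(\log X,d\log\frac1\delta\Big).$$
So statement 2 holds with relative error $O(\eta^{1/2})$, and $\eta$ is arbitrary. ∎

## 5 Limits to the error terms

The examples are built by prescribing a perturbation of the function $k$.

### Lemma F

*Let $r(u,t)$ be real, smooth and even in $u$, with support in $t\ge2$, $1\le|u|\le C\log t$. Suppose that for some $\eta>0$,*
$$\partial_t^i\partial_u^jr\ll_jt^{-\eta-i/2+j/4}\qquad(i\le1,\ j\ge0).$$
*Put $k=\log\big(\mathfrak q(t/2\pi)^d\big)+\pi r$. Then there is an admissible set on the critical line such that, for every $A$,*
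$$\mathcal F(X,T)=M_k(X,T)+O(T^{1/2+\epsilon})\qquad(T\le X\le T^A).$$

*Proof.* First some facts about Poisson processes are recorded. Let $\Pi$ have intensity $\lambda(t)\ll\log(|t|+2)$, and put $\tilde\Pi=\Pi-\lambda\,dt$. Almost surely $\Pi$ satisfies (1.1). Let $I_j=[j,j+1)$, and let $f$ and $b$ be supported where their arguments have size at most $T$. Then, in the $L^n$ norm for any fixed $n$,
$$\int f\,d\tilde\Pi\ll\log T\,\Big(\sum_j\sup_{I_j}|f|^2\Big)^{1/2},\tag{5.1}$$
$$\iint b\,d\tilde\Pi\,d\tilde\Pi-\int b(t,t)\lambda(t)dt\ll\log^2T\,\Big(\sum_{j,j'}\sup_{I_j\times I_{j'}}|b|^2\Big)^{1/2}.\tag{5.2}$$
To see this, note that the restrictions of $\tilde\Pi$ to the $I_j$ are independent and centred, with total variation $O(\log T)$ in $L^n$. Now apply Burkholder's inequality [3], in the form $\|\sum d_j\|_{L^n}^2\ll_n\sum\|d_j\|_{L^n}^2$ for martingale differences and $n\ge2$. It is used once for (5.1) and for the blocks $j=j'$, and twice for the blocks $j\ne j'$.

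By the Borel–Cantelli lemma, these bounds hold almost surely, with an extra factor $T^\epsilon$, simultaneously for any family of $T^{O(1)}$ functions. The following consequence of Plancherel's formula will also be used:
$$\sum_j\sup_{I_j}|\hat f|^2\ll\int|f(u)|^2\big(1+(u-u_0)^2\big)du\qquad(u_0\in\mathbb R).\tag{5.3}$$

*Construction.* Let $\lambda$ be smooth, even and positive, and equal to $\frac1{4\pi}\log\big(\mathfrak q(|t|/2\pi)^d\big)$ for large $|t|$. After changing $r$ for bounded $t$, it may be assumed that $|r|\le\lambda/2$. Put $p=\sqrt{1+r/\lambda}$, so that $p-1$ satisfies the same bounds as $r$. Define the real function
$$G(t,s)=\frac1{2\pi}\int(p(u,s)-1)e^{i(s-t)u}du.$$
It vanishes for $s\le2$, and for $s\ge2$ it satisfies $G\ll_j(1+|t-s|/s^{1/4})^{-j}$, as does $\partial_tG$.

Let $\Pi_1$ be a Poisson process of intensity $\lambda$, and put
$$\sigma_T(t)=\int_{|s|\le T}G(t,s)\,d\tilde\Pi_1(s),\qquad\sigma=\sigma_\infty.$$
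For large $|t|$, the part with $|s-t|>|t|^{1/3}$ is negligible. In the remaining part, replacing $p(u,s)$ by $p(u,t)$ changes $G$ by $O(|t|^{-\eta-1/6}\log|t|)$. So (5.3) gives
$$\sum_j\sup_{s\in I_j}|G(t,s)|^2\ll|t|^{-2\eta}\log^3|t|.$$
Apply (5.1) on a fine net of values of $t$. Almost surely $\sigma(t)\to0$ as $|t|\to\infty$, and $\sigma_T(t)\ll1$ for integers $T$ and $||t|-T|\le T^{1/2}$. It follows that
$$\int\big|1_{[-T,T]}\sigma-\sigma_T\big|dt\ll T^{1/2}.\tag{5.4}$$

Given $\Pi_1$, let $\Pi_2$ be a Poisson process of intensity $\max(\lambda+\sigma,0)$. This equals $\lambda+\sigma$ outside a bounded set. Take the points of $\Pi_1+\Pi_2$ as the ordinates.

*Evaluation of $\mathcal F$.* It suffices to treat integers $T$ and $y\in T^{-1}\mathbb Z$. For a measure $\Omega$ put $\hat\Omega(u)=\int e^{itu}d\Omega(t)$. Then $\|\hat\Omega\|_y^2$ is a quadratic form in $\Omega$ with kernel $O((1+|t-s|)^{-2})$.

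Apply (5.1) and (5.2) to $\Pi_2$, conditionally on $\Pi_1$. With $\Omega_0=1_{[-T,T]}(\Pi_1+(\lambda+\sigma)dt)$, this gives
$$\mathcal F=\|\hat\Omega_0\|_y^2+\int_{-T}^T(\lambda+\sigma)dt+O(T^{1/2+\epsilon}).$$
Since $p(0,s)=1$, one has $\int\sigma_T\,dt=0$. By (5.4), $\sigma$ may therefore be dropped from the integral.

The transform of $1_{[-T,T]}\lambda$ is $\ll\min(T,1/|u|)\log T$, so its norm is $O(\log T)$ when $X\ge T$. By this and (5.4), $\Omega_0$ may be replaced by
$$\Omega_1=1_{[-T,T]}\tilde\Pi_1+\sigma_T\,dt,$$
with an error $O(T^{1/2+\epsilon})$. Now $\hat\Omega_1(u)=\int_{-T}^Tp(u,s)e^{isu}d\tilde\Pi_1(s)$. So $\|\hat\Omega_1\|_y^2$ is a double integral as in (5.2), with
$$b(t,s)=\int p(u,t)p(u,s)e^{i(t-s)u}e^{-2|u-y|}du.$$

Let $|s|\le|t|$, with $t\in I_j$ and $|j|$ large. Two integrations by parts give $b\ll|t|^{1/2}|t-s|^{-2}$, which is used for $|t-s|>|t|^{1/3}$. For $|t-s|\le|t|^{1/3}$, replacing both factors $p$ by $p(u,j)$ costs $O(|t|^{-1/6})$, and then (5.3) applies. Hence the double sum in (5.2) is $O(T)$.

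Finally, $b(t,t)\lambda(t)=\lambda(t)+\int r(u,t)e^{-2|u-y|}du$. Therefore
$$\mathcal F=2\int_{-T}^T\lambda\,dt+\int_0^T\!\!\int r(u,t)e^{-2|u-y|}du\,dt+O(T^{1/2+\epsilon})=M_k+O(T^{1/2+\epsilon}).\qquad∎$$

### Proof of Theorem 4(i)

Let $g\ge0$ be smooth and supported in $[-1,1]$, with $g(0)>0$. Put $Y_n=3^n$, $X_n=e^{Y_n}$ and $\delta_n=X_n^{-B}$. Apply Lemma F with a small $\eta$ and $r=\sum_{n\ge n_0}r_n$, where $r_n$ is given below.

Fix $c<c'<1/2$. Then (3.5) applies with $c'$ in place of $c$, with $A_1=1$ and with $A_2=2/B$. For $\delta=X^{-B}$ one has $\mathcal E\ll\delta^{1/2}X^\epsilon$.

*Multiplicative intervals.* Take $T_n=1/\delta_n$, $R=T_n^{c/2}$ and
$$r_n=T_n^{-\eta}\,g'\big(R(|u|-Y_n)\big)\,g(t/T_n-2).$$
One integration by parts in $u$ shows that $r_n$ changes $M_k$ by $O(T_nR^{-2})=O(T_n^{1-c})$, and it does so only for $T\ge T_n$. Thus (1.2) holds.

At $X=X_n$ and $\delta=\delta_n$, the contribution of $r_n$ to $\int_1^Xv_k\,dx$ is
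$$\int_0^{Y_n}e^{2u}\int P_\kappa(t)r_n(u,t)\,dt\,du\asymp\delta X^2\,T_n^{-\eta}R^{-1}=\delta^{1+c/2+\eta}X^2.$$
The earlier terms of $r$ contribute $O(\delta X_{n-1}^2)$, and the later ones nothing. For small $\eta$ the displayed quantity exceeds the error in (3.5).

*Fixed intervals.* Define $T_n$ by $T_n^{1-c/3}=1/\delta_n$, so that $R=\delta_nT_n=T_n^{c/3}=\delta_n^{-c/(3-c)}$. With $h=\delta_nX_n$ and $\kappa(u)=\log(1+he^{-u})$, take
$$r_n=T_n^{-\eta}\,g(|u|-Y_n+1)\,g(t/T_n-2)\cos\big(t\kappa(|u|)\big).$$
For $u>0$ and $T_n\le T\le3T_n$ one has $\int_0^Tr_n\,dt=\Re\big(e^{iT\kappa(u)}\varphi(u)\big)$, where
$$\varphi(u)=T_n^{-\eta}g(u-Y_n+1)\int_0^\infty g\Big(\frac{T-v}{T_n}-2\Big)e^{-iv\kappa(u)}dv.$$
Integrating by parts $j+1$ times in $v$ gives $\varphi^{(j)}\ll1/\delta_n$ for $j\le2$.

The phase $T\kappa(u)$ has derivative of size $R$, and its higher derivatives are $O(R)$. Two integrations by parts in $u$ show that $r_n$ changes $M_k$ by $O(\delta_n^{-1}R^{-2})=O(T_n^{1-c})$. The range $u<0$ is treated in the same way. So (1.2) holds again.

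On the other hand,
$$P_\kappa(t)\cos\kappa t=\frac{2\cos\kappa t-1-\cos2\kappa t}{t^2}.$$
The two oscillating terms save a factor $R$ on integration over $t$. At $X=X_n$, the contribution of $r_n$ to $\int_1^Xv_k(x,h)dx$ therefore has size
$$X^2T_n^{-1-\eta}=hX\,\delta_n^{c/(3-c)}T_n^{-\eta}.$$
The earlier terms contribute $O(hX_{n-1})$. For small $\eta$ this again exceeds the error in (3.5). ∎

### Proof of Theorem 4(ii)

Start from the set given by Lemma F with $r=0$. Choose $b>0$ so small that
$$\alpha=\frac{A_1}{1+3b/2}>1,\qquad\theta=\frac1{2\alpha}+2b<\frac1{A_2}.$$
Let $T_n$ increase sufficiently rapidly. With $U=\alpha\log T_n$, add the points $\frac12\pm b+i\gamma$ for all $\gamma\in\frac{2\pi}U\mathbb Z\cap[T_n,2T_n]$. The set remains admissible.

The $n$th addition changes $S(u,T)$ only when $T\ge T_n$. The change is $2\cosh(bu)$ times a geometric sum of size $\ll U\min\big(T_n,1/\mathrm{dist}(u,U\mathbb Z)\big)$. Its squared norm is therefore
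$$\ll U^2\Big(X^{2b}+T_n\sum_{j\in\mathbb Z}e^{2b|j|U-2|y-jU|}\Big).$$
In the range of (1.2) one has $y\ge(1+3b/2)U$, so the terms $j\le1$ give $O(T_n^{1-b\alpha})$. For $j\ge2$ one has $T_ne^{2bjU}\le e^{\theta jU}$, so these terms give $O(X^\theta)=O(T^{\theta A_2})$. By Cauchy's inequality, (1.2) persists for some $c>0$.

Since $1/\alpha-2b<1/A_1$, one may choose $B$ with
$$\max(1/A_2,\,1/\alpha-2b)<B<1/A_1.$$
Put $X=e^{U+1}$, $\delta=X^{-B}$ and $\kappa=\log(1+\delta)$. Then $\kappa T_n\to\infty$.

Consider the $U$-periodic sum $\sum a_\kappa(\rho)e^{i\gamma u}$ over the points of the $n$th addition with $\beta=\frac12+b$. By Parseval's identity, the integral of its square over a period is $\gg U^2/T_n$. By partial summation it is $O(U/T_n)$ when $\mathrm{dist}(u,U\mathbb Z)\ge\frac12$. So the part of $\Delta(u,\kappa)$ coming from these points has mean square $\gg X^{2b-1/\alpha}$ on $|u-U|\le\frac12$.

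By (2.1), the points with $\beta\le\frac12$ contribute $O(\delta L^2)$ to this mean square. The earlier additions contribute $O(\delta^2X^{2b+\epsilon})$, and the later ones a negligible amount. These are all smaller, because $B>1/\alpha-2b$ and $2B>1/\alpha$. Hence
$$\frac{Var^{mul}(X,\delta)}{V^{mul}}\gg\frac{X^{B+2b-1/\alpha}}{\log X}\to\infty.\qquad∎$$

## 6 Outlook

The equivalence in Theorem 3 needs no hypothesis, but the three statements themselves remain conjectures. For $A_1>1$, Theorem 1 with $\omega=0$ has been proved here only on the Lindelöf hypothesis. By Theorem 4(ii), a proof for all $A_1$ and $A_2$ would have to use more than the symmetry and local density of the zeros.

Theorem 4(i) likewise concerns admissible sets. It shows that the exponents $c/2$ and $c/(3-c)$ cannot be raised using only GRH and (1.1). It does not exclude an improvement for $L$-functions that makes further use of their arithmetic.
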